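\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\F{\mathbb F}
\def\G{\Gamma}
\def\wh{\widehat}
\def\out{{\rm Out}}
\def\<{\langle}
\def\>{\rangle}

\begin{document}

\title[Free-by-cyclic groups with centre]
{A short proof of profinite rigidity for free-by-cyclic groups with centre}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bridson and Piwek proved that a group $F_N\rtimes\Z$ with non-trivial centre is determined, among free-by-cyclic groups, by its finite quotients. We give a shorter and more elementary proof. It rests on the fact that the edge functions on a profinite tree are the vertex functions modulo constants, so that two actions with the same vertex space have the same number of edge orbits. Applied to the fixed subtrees of finite subgroups, this removes the need to compare centralisers in a virtually free group with those in its completion. The proof also covers free-by-(finite cyclic) groups.
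\end{abstract}

\maketitle

\section{Introduction}

Finite quotients do not suffice to tell free-by-cyclic groups apart: Nyberg-Brodda \cite{NB} has recently found non-isomorphic groups $F_{10}\rtimes\Z$ with the same profinite completion. By a theorem of Bridson and Piwek \cite{BP}, no such example can have a non-trivial centre. The purpose of this article is to give a simpler proof of their theorem.

\begin{thmA}[Bridson--Piwek]\label{t:main}
Let $\G_1=F_N\rtimes_{\phi_1}\Z$, where $[\phi_1]$ has finite order in $\out(F_N)$, and let $\G_2=F_M\rtimes_{\phi_2}\Z$ have the same finite quotients as $\G_1$. Then $[\phi_2]$ has finite order in $\out(F_M)$, and $\G_1\cong\G_2$.
\end{thmA}

The same argument gives the companion result of \cite{BP}, which for cyclic groups of prime-power order goes back to Grunewald and Zalesskii \cite{GZ}.

\begin{thmA}[Bridson--Piwek]\label{t:finite}
Finitely generated free-by-(finite cyclic) groups with the same finite quotients are isomorphic.
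\end{thmA}

The only earlier proof of Theorem~\ref{t:main} that we know is the original one, and we keep its frame. One factors out the centre, splits the quotient $G$ as a graph of finite cyclic groups, and records the orders of the local groups to obtain a \emph{numbered graph} $X$. The task is to show that $\wh G$ determines $X$ up to slide moves.

Bridson and Piwek do this by way of the poset of conjugacy classes of finite subgroups of $G$, tagged with the Betti numbers of their centralisers. To recover this poset from $\wh G$ they use profinite Bass--Serre theory \cite{Rib}, together with three theorems about virtually free groups: subgroup conjugacy separability \cite{CZ}, the Ribes--Zalesskii theorem on normalisers \cite{RZ}, and subgroup separability. They pass from the poset to slide moves by M\"obius inversion and an inductive reduction to normal forms. To see that $\G_2$ has a centre they use $\ell_2$-Betti numbers, relying on theorems of L\"uck \cite{Luck} and Gaboriau \cite{Gab}. Our proof differs in three ways.

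The main change is Proposition~\ref{p:similar}. Let $X_k$ be the part of $X$ where the numbers are divisible by $k$. What has to be recovered from $\wh G$ is the vertex set and the number of edges of each component of each $X_k$. Two groups with the same completion give two actions of that completion on profinite trees, and the two vertex spaces are easily identified. A component of $X_k$ is the quotient of the fixed subtree of a finite subgroup $S$ by the normaliser of $S$. On this subtree, the module of edge functions is the module of vertex functions modulo constants, so it is the same for both actions. The dimension of its space of invariants is the number of edges that we want. We never need to know what the normaliser is, so the three theorems about virtually free groups drop out, as does the poset.

Secondly, the slide moves are found one edge at a time, by the exchange argument familiar from spanning trees (Proposition~\ref{p:exchange}). Thirdly, the centre of $\G_2$ is found by counting generators (Proposition~\ref{p:reduction}).

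Several of the supporting arguments are borrowed. The one fact that we need about profinite trees, Lemma~\ref{l:fixed}, is due to Zalesskii and Mel'nikov \cite[\S2]{ZM}; see also \cite[\S4.1]{Rib}. We prove it in full, by the method of P.~A.~Smith. Our matching of vertices follows de Bessa, Porto and Zalesskii \cite[\S4]{BPZ}. (They also match edge groups up to isomorphism, but this does not say where in the graph the edges lie.) The count of generators adapts the standard use of Schreier's formula to study normal subgroups of free profinite groups; cf.~\cite{LvdD}. The description of $\G_i$ as a generalised Baumslag--Solitar (GBS) group can be found in \cite{Lev} and \cite{BP}.

Section~\ref{s:prelim} lists the classical results that we assume; nothing from \cite{BP} is assumed. In Section~\ref{s:gbs} we describe our groups by numbered graphs, and in Section~\ref{s:reduction} we pass to the central quotients. Section~\ref{s:solution} contains the main argument and the proofs of both theorems.

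\section{Preliminaries}\label{s:prelim}

\subsection{Profinite completions}

Finitely generated groups with the same finite quotients have isomorphic profinite completions \cite{DFPR}. For profinite groups, homomorphisms are continuous and generation is meant topologically. We use the standard identifications $\wh{F_N\rtimes\Z}=\wh F_N\rtimes\wh\Z$ and $\wh{\G/C}=\wh\G/\overline C$.

By Schreier's formula, an open subgroup of index $j$ in $\wh F_N$ is free profinite of rank $1+j(N-1)$. Consequently, an open subgroup of index $j$ in an $r$-generator profinite group can be generated by $jr$ elements.

\subsection{Free groups}

We need two classical properties of $F_N$. Elements that are conjugate in every finite quotient are conjugate \cite[Proposition I.4.8]{LS}, and an automorphism that preserves every conjugacy class is inner \cite[Lemma 1]{Gro}. The following facts are well known; the first is obtained in the same way in \cite{BP}.

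\begin{lemma}\label{l:free}
Let $N\ge2$.
\begin{enumerate}
\item An automorphism of $F_N$ that becomes inner on $\wh F_N$ is inner.
\item The centre of $\wh F_N$ is trivial.
\end{enumerate}
\end{lemma}

\begin{proof}
The two properties just quoted give (1). For (2), let $c$ be central and let $U$ be an open subgroup. Then $H=U\<c\>$ has the same commutator subgroup as $U$, so $U^{\rm ab}$ has finite index in $H^{\rm ab}$, and $U$ and $H$ have the same rank. Schreier's formula forces $H=U$. Thus $c$ lies in every open subgroup.
\end{proof}

\subsection{Graphs of groups}\label{s:gog}

We use basic Bass--Serre theory \cite{Serre}. A graph $X$ has vertex set $VX$ and edge set $EX$, and a \emph{cell} is a vertex or an edge. Each edge $e$ is listed once, with a chosen orientation from $o(e)$ to $\tau(e)$, and group actions preserve these orientations.

A finitely generated virtually free group $G$ is the fundamental group of a finite graph of finite groups \cite{KPS}. By contracting edges, we can make this splitting \emph{reduced}: the group of an edge that is not a loop is a proper subgroup of the groups at both ends. If $G$ is free-by-(finite cyclic), then the local groups embed in the cyclic quotient, so they are cyclic.

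\section{Centres and GBS structures}\label{s:gbs}

\subsection{Centres}

Let $\G=F_N\rtimes_\phi\<t\>$ with $N\ge2$. We write $h$ for the projection $\G\to\Z$ and for its completion $\wh\G\to\wh\Z$.

\begin{lemma}\label{l:centre}
Let $Z$ be the centre of $\wh\G$.
\begin{enumerate}
\item If an integer $n$ lies in $h(Z)$, then $\phi^n$ is inner.
\item If $[\phi]$ has finite order $m$, then $\G$ has a central element $z$ with $h(z)=m$, and $Z=\overline{\<z\>}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $xt^n$ is central, with $x\in\wh F_N$, then $\phi^n$ becomes inner on $\wh F_N$. So (1) follows from Lemma~\ref{l:free}(1).

For (2), suppose that $\phi^m$ is conjugation by $x\in F_N$. Then $z=x^{-1}t^m$ centralises $F_N$. So does $[z,t]$, which lies in $F_N$ and is therefore trivial. Thus $z$ is central. It follows that $h(Z)=n\wh\Z$ for a positive divisor $n$ of $m$, and $n=m$ by (1). Hence $Z$ and $\overline{\<z\>}$ have the same image under $h$, which is injective on $Z$ by Lemma~\ref{l:free}(2).
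\end{proof}

In case (2), the quotient $\G/\<z\>$ is $F_N$-by-$(\Z/m)$.

\subsection{Numbered graphs}

The following terminology comes from \cite{BP}.

\begin{definition}
A \emph{numbered graph} is a finite connected graph $X$ with a positive integer $d_x$ attached to each cell $x$, such that the number on an edge divides the numbers on its endpoints. For $k\ge1$, the cells whose numbers are divisible by $k$ form a subgraph $X_k$.
\end{definition}

A finite graph of finite groups has a numbered graph, given by the orders of its local groups. Conversely, given a numbered graph $X$, place the group $\frac1{d_x}\Z<\Q$ on each cell $x$ and take the edge maps to be the inclusions. We write $\G(X)$ for the fundamental group of this graph of groups. Using the images of these local groups in $\Q/\Z$ instead, we obtain a group $G(X)$.

\begin{lemma}\label{l:structure}
Let $G$ be free-by-(finite cyclic), and let $X$ be the numbered graph of a splitting of $G$ as a finite graph of finite groups.
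\begin{enumerate}
\item $G\cong G(X)$.
\item If $G=\G/\<z\>$, with $\G$ and $z$ as in Lemma~\ref{l:centre}(2), then $\G\cong\G(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a homomorphism $G\to\Q/\Z$ with free kernel. It identifies the local group at each cell $x$ with $\frac1{d_x}\Z/\Z$. The edge maps are given by conjugations in $G$ and the target is abelian, so they become inclusions. This proves (1).

For (2), let $\G$ act on the Bass--Serre tree through $G$. The stabiliser $\G_x$ of a cell above $x$ contains $\<z\>$ with index $d_x$. As $F_N\cap\<z\>=1$, the group $F_N\cap\G_x$ is finite, hence trivial. So $\frac1m h$ embeds $\G_x$ in $\Q$, and the image, which contains $\Z$ with index $d_x$, is $\frac1{d_x}\Z$. The edge maps become inclusions as before.
\end{proof}

\section{Reduction to the central quotients}\label{s:reduction}

\begin{proposition}\label{p:reduction}
Let $\G_1$ and $\G_2$ satisfy the hypotheses of Theorem~\ref{t:main}, with $N,M\ge2$. Then $[\phi_2]$ has finite order. Moreover, if $z_i\in\G_i$ is given by Lemma~\ref{l:centre}(2), then $\G_1/\<z_1\>$ and $\G_2/\<z_2\>$ have isomorphic profinite completions.
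\end{proposition}

\begin{proof}
Identify $\wh\G_1$ with $\wh\G_2$, let $Z$ be the centre of this group, and let $h_2$ be its projection to $\wh\Z$ with kernel $\wh F_M$. Let $m$ be the order of $[\phi_1]$. By Lemma~\ref{l:centre}(2), the subgroup $H=\wh F_N\times Z$ has index $m$.

Suppose that $h_2(Z)\subseteq n\wh\Z$, where $n\ge1$. Then $W=h_2^{-1}(n\wh\Z)$ contains $Z$, has index $n$, and is generated by $M+1$ elements. Its subgroup $W\cap H$ has index at most $m$, so is generated by $m(M+1)$ elements. On the other hand, $(W\cap H)/Z$ has index at least $n/m$ in $H/Z\cong\wh F_N$, so it needs more than $n/m$ generators. Therefore $n<m^2(M+1)$.

The closed subgroup $h_2(Z)$ is the intersection of the subgroups $n\wh\Z$ that contain it. There are only finitely many of these, so $h_2(Z)$ contains a positive integer, and $[\phi_2]$ has finite order by Lemma~\ref{l:centre}(1). By Lemma~\ref{l:centre}(2), the completion of $\G_i/\<z_i\>$ is $\wh\G_i/Z$ for $i=1,2$.
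\end{proof}

\section{Recovering the numbered graph}\label{s:solution}

\subsection{Similar graphs and slide moves}

\begin{definition}
Numbered graphs $X$ and $X'$ are \emph{similar} if their vertex sets can be identified, preserving numbers, so that for every $k$, each component of $X_k$ has the same vertices and the same number of edges as some component of $X'_k$.
\end{definition}

Since $X_k$ and $X'_k$ then have the same vertices, similarity is an equivalence relation.

Let $e$ and $f$ be distinct edges of $X$ with $d_f\mid d_e$, and suppose that one end of $f$ lies at an end of $e$. A \emph{slide move} \cite{For} transfers this end of $f$ to the other end of $e$. The new graph is similar to $X$: if $k\mid d_f$ then the move takes place within one component of $X_k$, which stays connected, and otherwise $X_k$ is unaffected.

A slide move does not change $\G(X)$ or $G(X)$. To recall why, orient the edges so that $\tau(f)=o(e)$, and write $a_v$ for the copy of $a$ in the local group at $v$. In the fundamental groupoid, $f$ contributes the relations $fa_{\tau(f)}f^{-1}=a_{o(f)}$, for $a$ in the local group of $f$. Given the relations contributed by $e$, these are equivalent to $(fe)a_{\tau(e)}(fe)^{-1}=a_{o(f)}$. So the move just replaces the generator $f$ by $fe$.

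\begin{proposition}\label{p:exchange}
Similar numbered graphs $X$ and $X'$ are related by slide moves. In particular, $\G(X)\cong\G(X')$ and $G(X)\cong G(X')$.
\end{proposition}

\begin{proof}
Identify the vertex sets and ignore orientations. Suppose that some edges of $X$ (initially none) have been paired off with edges of $X'$ having the same numbers and the same endpoints. It suffices to show that if any edge is unpaired, then we can create one more pair by sliding an unpaired edge.

Among the unpaired edges of both graphs, choose an edge $e$ whose number $k$ is greatest. By symmetry we may assume that $e$ lies in $X'$. Let $u$ and $v$ be its endpoints, let $K'$ be the component of $X'_k$ containing it, and let $K$ be the corresponding component of $X_k$. Every unpaired edge of $K$ has number exactly $k$. The vertices and paired edges of $K$ form a subgraph that is shared with $K'$. Collapsing each component of this subgraph to a point, we obtain connected graphs $L$ and $L'$ with the same vertices and the same number of edges.

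If $L$ is not a tree, let $f$ be an edge that does not separate $L$. If $L$ is a tree, then so is $L'$, so $e$ is not a loop in $L'$; in this case let $f$ be an edge of $L$ that separates the images of $u$ and $v$. In either case $f$ is an unpaired edge of $K$, and $K\smallsetminus\{f\}$ contains a path from one end of $f$ to $u$ and a path from the other end to $v$. The numbers on these paths are divisible by $k=d_f$. So we can slide the ends of $f$ to $u$ and $v$, and then pair $f$ with $e$.
\end{proof}

\subsection{Finite subgroups and their fixed subgraphs}

Let $G$ be a finitely generated free-by-(finite cyclic) group. Fix a splitting of $G$ as a finite graph of finite groups $G_x$, with numbered graph $X$ and Bass--Serre tree $T$. As $U$ ranges over the normal subgroups of finite index in $G$, the finite connected graphs $T_U=U\backslash T$ form an inverse system. Its limit $\wh T$ is a compact graph on which $\wh G$ acts with quotient $T_G=X$. Since $G$ is residually finite and $G_x$ is finite, the fibre over a cell $x$ is
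\[
\varprojlim G/UG_x=\wh G/G_x .
\]
In particular, the stabilisers of the cells above $x$ are cyclic of order $d_x$.

We call a closed subgraph $Y\subseteq\wh T$ \emph{connected} if it is non-empty and its image in every $T_U$ is connected. Given a prime $p$ and a closed set $A\subseteq\wh T$, let $C(A)$ be the space of locally constant functions $A\to\F_p$. By compactness, these are the functions that factor through the image of $A$ in some $T_U$. Define
\[
\delta\colon C(VY)\to C(EY),\qquad \delta\alpha(e)=\alpha(\tau(e))-\alpha(o(e)).
\]

\begin{lemma}\label{l:exact}
Let $Y$ be a non-empty closed subgraph of $\wh T$ and let $p$ be any prime. Then $\delta$ is surjective, and its kernel consists of the constant functions if and only if $Y$ is connected.
\end{lemma}

\begin{proof}
The statement about the kernel holds for finite graphs, and hence for $Y$. For surjectivity, note that any $\omega\in C(EY)$ is induced by a function on the edges of some $T_U$, that is, by a $U$-invariant function on $ET$. As $T$ is a tree, this function is $\delta\alpha$ for some $\alpha\colon VT\to\F_p$. For $u\in U$ we have $\delta(\alpha\circ u-\alpha)=0$, so $\alpha\circ u-\alpha$ is a constant $c(u)$. The map $c\colon U\to\F_p$ is a homomorphism, so its kernel contains a normal subgroup $U'$ of finite index in $G$. Then $\alpha$ descends to $T_{U'}$ and induces a preimage of $\omega$ in $C(VY)$.
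\end{proof}

We denote fixed sets by superscripts.

\begin{lemma}[Zalesskii--Mel'nikov]\label{l:fixed}
If $g\in\wh G$ has finite order, then $\wh T^g$ is connected, and in particular non-empty.
\end{lemma}

\begin{proof}
We use induction on the order of $g$, the case $g=1$ being clear. Let $p$ be a prime dividing the order. By induction $Y=\wh T^{g^p}$ is connected. The element $g$ acts on $Y$, with $g^p$ acting trivially, and $Y^g=\wh T^g$. We make two observations.

\smallskip
(a) \emph{If $A\subseteq Y$ is closed and $g$-invariant and contains no fixed point of $g$, then there is $\lambda\in C(A)$ with $\lambda\circ g=\lambda+1$.}

Indeed, an inverse limit of non-empty finite sets is non-empty, so $g$ has no fixed point in the image of $A$ in some $T_U$. All orbits in this image have length $p$, and we define $\lambda$ orbit by orbit.

\smallskip
(b) \emph{Let $\alpha\in C(VY)$. If $\delta\alpha$ is $g$-invariant and vanishes on $EY^g$, then $\alpha$ is $g$-invariant and is constant on $VY^g$.}

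To see this, apply (a) to the support of $\delta\alpha$, which is open and closed in $EY$. Let $\eta\in C(EY)$ equal $\delta\alpha$ on $\lambda^{-1}(0)$ and vanish elsewhere. Then $\delta\alpha=\sum_{i=0}^{p-1}\eta\circ g^i$. By Lemma~\ref{l:exact}, we have $\eta=\delta\beta$ for some $\beta\in C(VY)$, and $\alpha$ differs by a constant from $\sum_{i=0}^{p-1}\beta\circ g^i$. This sum is $g$-invariant, and at a fixed vertex $y$ its value is $p\beta(y)=0$.

\smallskip
If $Y^g$ were empty, then (a) would provide $\lambda\in C(VY)$ such that $\delta\lambda$ is $g$-invariant but $\lambda$ is not, contrary to (b). So $Y^g$ is non-empty.

Now suppose that $\alpha\in C(VY^g)$ and $\delta\alpha=0$. Regard $\alpha$ as a function on the image of $VY^g$ in some $T_U$, and extend it by zero to the other vertices of $T_U$. The extension is supported on fixed vertices, so it induces a $g$-invariant element of $C(VY)$. Applying (b), we see that $\alpha$ is constant. By Lemma~\ref{l:exact}, $Y^g$ is connected.
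\end{proof}

For a finite cyclic subgroup $S<\wh G$, let $X(S)$ be the image of $\wh T^S$ in $X$, and let $N(S)$ be the normaliser of $S$ in $\wh G$. The next argument is used for the discrete tree $T$ in \cite[\S5.2]{BP}.

\begin{lemma}\label{l:component}
If $S$ has order $k$, then $X(S)$ is a component of $X_k$, and the fibres of $\wh T^S\to X(S)$ are the $N(S)$-orbits.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:fixed}, $X(S)$ is a non-empty connected subgraph of $X_k$. Let $e$ be an edge of $X_k$ with an endpoint in $X(S)$. It has a lift with an endpoint $y\in\wh T^S$. The stabiliser of this lift is a subgroup of the cyclic group ${\rm Stab}(y)$, and its order is divisible by $k$, so it contains $S$. Thus $e$ lies in $X(S)$, which is therefore a component.

The group $N(S)$ preserves $\wh T^S$ and each fibre. If $y$ and $gy$ both lie in $\wh T^S$, where $g\in\wh G$, then $S$ and $g^{-1}Sg$ are subgroups of the same order in the cyclic group ${\rm Stab}(y)$, so $g\in N(S)$.
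\end{proof}

\subsection{Completions detect similarity}

\begin{proposition}\label{p:similar}
Let $G$ and $G'$ be finitely generated free-by-(finite cyclic) groups, and let $X$ and $X'$ be the numbered graphs of reduced splittings as in Section~\ref{s:gog}. If $\wh G\cong\wh{G'}$, then $X$ and $X'$ are similar.
\end{proposition}

\begin{proof}
Identify both completions with one group $P$, which acts on $\wh T$ and on $\wh T'$.

Let $v$ be a vertex of $X$. By Lemma~\ref{l:component}, $X(G_v)$ is the component of $X_{d_v}$ containing $v$. Because the splitting is reduced, this component has no other vertex. Hence $G_v$ is not conjugate in $P$ into $G_w$ for any vertex $w\ne v$, and the same holds in $X'$. By Lemma~\ref{l:fixed}, each vertex group of either splitting is conjugate into a vertex group of the other. This gives maps $VX\to VX'$ and $VX'\to VX$, and by what we have just seen, both composites are the identity. Corresponding vertex groups, being finite, are then conjugate. Since $V\wh T=\coprod_v P/G_v$, and likewise for $\wh T'$, we may identify $V\wh T$ and $V\wh T'$ with a single $P$-space $V$. This identifies $VX$ with $VX'$, preserving numbers.

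Let $K$ be a component of $X_k$, and let $S$ be the subgroup of order $k$ in one of its vertex groups. By Lemma~\ref{l:component}, $K=X(S)$, and $K':=X'(S)$ is a component of $X'_k$. These components have the same vertex set, namely the image of $V^S$. To compare their edges, take $p=2$. Lemmas~\ref{l:exact} and~\ref{l:fixed} give isomorphisms of $N(S)$-modules
\[
C\big(E\wh T^S\big)\ \cong\ C\big(V^S\big)/\F_2\ \cong\ C\big(E(\wh T')^S\big).
\]
By Lemma~\ref{l:component}, the $N(S)$-invariants on the left are the functions $EK\to\F_2$, and those on the right are the functions $EK'\to\F_2$. Comparing dimensions, we get $|EK|=|EK'|$.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{t:finite}]
Choose reduced splittings of the two groups, with numbered graphs $X$ and $X'$. By Lemma~\ref{l:structure}(1), the groups are $G(X)$ and $G(X')$. These are isomorphic by Propositions~\ref{p:similar} and~\ref{p:exchange}.
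\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The group $\wh F_N\rtimes\wh\Z$ is soluble if and only if $N\le1$. So if one of $N$ and $M$ is at most $1$, then both are. In that case $\out(F_M)$ is finite and each $\G_i$ is $\Z$, $\Z^2$ or the Klein bottle group. These three groups are distinguished by which of $(\Z/2)^2$ and $(\Z/3)^2$ they map onto.

Suppose now that $N,M\ge2$. By Proposition~\ref{p:reduction}, $[\phi_2]$ has finite order, and the free-by-(finite cyclic) groups $\G_1/\<z_1\>$ and $\G_2/\<z_2\>$ have isomorphic completions. Choose reduced splittings of these quotients. Their numbered graphs $X$ and $X'$ are similar by Proposition~\ref{p:similar}, so Lemma~\ref{l:structure}(2) and Proposition~\ref{p:exchange} give
\[
\G_1\cong\G(X)\cong\G(X')\cong\G_2 .\qedhere
\]
\end{proof}

\begin{thebibliography}{DFPR82}

\bibitem[BP25]{BP}
M.~R. Bridson and P.~Piwek.
Profinite rigidity for free-by-cyclic groups with centre.
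\emph{J. Lond. Math. Soc. (2)}, 111:e70181, 2025. Section numbers refer to arXiv:2409.20513.

\bibitem[BPZ22]{BPZ}
V.~R. de Bessa, A.~L.~P. Porto, and P.~A. Zalesskii.
The profinite completion of accessible groups.
arXiv:2208.12985, 2022.

\bibitem[CZ15]{CZ}
S.~C. Chagas and P.~A. Zalesskii.
Subgroup conjugacy separability of free-by-finite groups.
\emph{Arch. Math. (Basel)}, 104:101--109, 2015.

\bibitem[DFPR82]{DFPR}
J.~D. Dixon, E.~W. Formanek, J.~C. Poland, and L.~Ribes.
Profinite completions and isomorphic finite quotients.
\emph{J. Pure Appl. Algebra}, 23:227--231, 1982.

\bibitem[For02]{For}
M.~Forester.
Deformation and rigidity of simplicial group actions on trees.
\emph{Geom. Topol.}, 6:219--267, 2002.

\bibitem[Gab02]{Gab}
D.~Gaboriau.
Invariants $\ell^2$ de relations d'\'equivalence et de groupes.
\emph{Publ. Math. Inst. Hautes \'Etudes Sci.}, 95:93--150, 2002.

\bibitem[Gro74]{Gro}
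E.~K. Grossman.
On the residual finiteness of certain mapping class groups.
\emph{J. London Math. Soc. (2)}, 9:160--164, 1974.

\bibitem[GZ11]{GZ}
F.~Grunewald and P.~Zalesskii.
Genus for groups.
\emph{J. Algebra}, 326:130--168, 2011.

\bibitem[KPS73]{KPS}
A.~Karrass, A.~Pietrowski, and D.~Solitar.
Finite and infinite cyclic extensions of free groups.
\emph{J. Austral. Math. Soc.}, 16:458--466, 1973.

\bibitem[Lev15]{Lev}
G.~Levitt.
Generalized Baumslag--Solitar groups: rank and finite index subgroups.
\emph{Ann. Inst. Fourier}, 65:725--762, 2015.

\bibitem[LS77]{LS}
R.~C. Lyndon and P.~E. Schupp.
\emph{Combinatorial group theory}. Springer, 1977.

\bibitem[L\"uc94]{Luck}
W.~L\"uck.
Approximating $L^2$-invariants by their finite-dimensional analogues.
\emph{Geom. Funct. Anal.}, 4:455--481, 1994.

\bibitem[LvdD81]{LvdD}
A.~Lubotzky and L.~van den Dries.
Subgroups of free profinite groups and large subfields of $\widetilde{\Q}$.
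\emph{Israel J. Math.}, 39:25--45, 1981.

\bibitem[NB26]{NB}
C.-F. Nyberg-Brodda.
Free-by-cyclic groups are not relatively profinitely rigid.
arXiv:2607.23780, 2026.

\bibitem[Rib17]{Rib}
L.~Ribes.
\emph{Profinite graphs and groups}. Springer, 2017.

\bibitem[RZ14]{RZ}
L.~Ribes and P.~A. Zalesskii.
Normalizers in groups and in their profinite completions.
\emph{Rev. Mat. Iberoam.}, 30:165--190, 2014.

\bibitem[Ser80]{Serre}
J.-P. Serre.
\emph{Trees}. Springer, 1980.

\bibitem[ZM89]{ZM}
P.~A. Zalesskii and O.~V. Mel'nikov.
Subgroups of profinite groups acting on trees.
\emph{Math. USSR-Sb.}, 63:405--424, 1989.

\end{thebibliography}

\end{document}
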